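\documentclass[oneside]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}[thm]{Problem}
\numberwithin{equation}{section}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ZZ}{\mathbb{Z}}

\begin{document}

\title[Entropies and speeds of finitely presented groups]{A characterization of the entropies and speeds of random walks on finitely presented groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which real numbers occur as the asymptotic entropy, and which as the speed, of simple random walk on a Cayley graph of a finitely presented group. The entropies are exactly the non-negative numbers that an algorithm can approximate from above, and the speeds are exactly the numbers of this kind in $[0,1)$. Every value is attained in a group with solvable word problem.
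\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a group with a finite symmetric generating set $S$, and let $Z_n$ be simple random walk on its Cayley graph. Two numbers describe the walk at large times: the asymptotic (Avez) \emph{entropy} and the \emph{speed},
\[
h(G,S)=\lim_{n\to\infty}\frac{H(Z_n)}{n},\qquad
\ell(G,S)=\lim_{n\to\infty}\frac{\EE|Z_n|}{n}.
\]
Here $H$ is Shannon entropy and $|\cdot|$ is word length. Each of them vanishes precisely when all bounded harmonic functions on the graph are constant \cite{Av,KV,Va}.

Much less is known about the positive values. For the free group of rank $r$ the speed is $1-1/r$ and the entropy is $(1-1/r)\log(2r-1)$, and there are formulas for free products \cite{Gi}, but exact calculations are rare. Tamuz and Zheng \cite{TZ} and Kassabov and Pak \cite{KP} showed that finitely generated groups have a continuum of different entropies. Such counting arguments say nothing about finitely presented groups, of which there are only countably many. In this paper we solve the problem of describing the values of both invariants for finitely presented groups.

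The description is in terms of algorithms. A real number is \emph{computable} if some algorithm approximates it to within any prescribed error. It is \emph{right recursively enumerable} (right r.e., or upper semi-computable) if it is the limit of a computable non-increasing sequence of rationals. The second class is strictly larger than the first. For instance, it contains $\sum_{n\notin K}2^{-n}$, where $K$ is the halting set.

The closest earlier work is that of Bodart and Osin \cite{BO}, who answered a question of \cite{KP} by finding finitely presented groups with transcendental spectral radius. They also showed that the entropy of a recursively presented group is right r.e., and that it is not computable for $G_0*\ZZ$ when $G_0$ is a finitely presented group with unsolvable word problem. This leaves open which right r.e.\ numbers occur, and whether non-computable values require an unsolvable word problem.

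\begin{thm}\label{thm:entropy}
A real number equals $h(G,S)$ for some finitely presented group $G$ and some finite symmetric generating set $S$ if and only if it is non-negative and right r.e. In that case $G$ can be chosen with solvable word problem.
\end{thm}

The arguments of \cite{KP} use the fact that entropy strictly decreases when one divides by a non-amenable normal subgroup. For the speed the corresponding statement is left there as a conjecture. Our construction needs no such property, and it applies to the speed as well.

\begin{thm}\label{thm:speed}
A real number equals $\ell(G,S)$ for some finitely presented group $G$ and some finite symmetric generating set $S$ if and only if it lies in $[0,1)$ and is right r.e. In that case $G$ can be chosen with solvable word problem.
\end{thm}

Thus $1/\sqrt2$ and $1/\pi$ are both entropies and speeds of finitely presented groups. Also, there are finitely presented groups in which the law of every $Z_n$ can be computed exactly, although no algorithm computes the entropy; and likewise for the speed.

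The substance of both theorems is the realization of a given number. It is achieved by building a finitely presented lamplighter group over a Schreier graph whose resistance to infinity is regulated by a machine. Several ingredients come from earlier work. The relation between entropy in permutational wreath products and return probabilities on the Schreier graph is that of Bartholdi and Erschler \cite{BE} and Amir and Vir\'ag \cite{AV}. Our estimate of entropy by blocks follows the method of Frisch and Silva \cite{FS,Si}. The technique of having a machine, embedded by local rules, compare a density with upper bounds for a target, and of turning the density into entropy by independent random symbols, is due to Hochman and Meyerovitch \cite{HM}. Finite presentability comes from theorems of Rips \cite{Ri} and Cornulier \cite{Co}.

Section \ref{sec:prelim} fixes notation and states the results we quote. Section \ref{sec:comp} proves that the conditions in the theorems are necessary, and contains an entropy estimate for hyperbolic groups. The construction is outlined in section \ref{sec:outline} and carried out in sections \ref{sec:graphs}--\ref{sec:lamps}. Section \ref{sec:remarks} lists some open problems.

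\section{Preliminaries}\label{sec:prelim}

Groups act on the right, and logarithms are to base $2$. The base does not affect the theorems.

\subsection{Random walks}

Call a probability measure $\mu$ on $G$ \emph{admissible} if it is symmetric, takes rational values, and has finite support generating $G$. Let $Z_n$ be the product of $n$ independent elements of law $\mu$. We define $h(\mu)$ and $\ell(\mu)$ as in the introduction, using the word length given by $\supp\mu$. By subadditivity both limits are infima.

For $n\le N$ the mutual information of $Z_n$ and $Z_N$ is
\[
H(Z_n)-H(Z_n\mid Z_N)=H(Z_N)-H(Z_{N-n}).
\]
The averages of the right side over $N=n,2n,3n,\dots$ tend to $nh(\mu)$. Hence
\begin{equation}\label{eq:gap}
0\le\frac{H(Z_n)}n-h(\mu)\le\frac1n\sup_{N\ge n}H(Z_n\mid Z_N).
\end{equation}

\subsection{Wreath products and hyperbolic groups}

Let $\Gamma$ act on a set $X$ and let $A$ be a finite abelian group. The wreath product $A\wr_X\Gamma$ is $A^{(X)}\rtimes\Gamma$, where $A^{(X)}$ consists of the finitely supported functions $X\to A$. If $A_x$ is the copy of $A$ at $x$, then $\gamma A_x\gamma^{-1}=A_{x\gamma^{-1}}$. We write elements as $\Phi\gamma$, with $\Phi\in A^{(X)}$ and $\gamma\in\Gamma$.

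\begin{thm}[Cornulier {\cite[Theorem 1.1]{Co}}]\label{thm:cornulier}
If $\Gamma$ is finitely presented, has finitely generated point stabilizers in $X$, and has finitely many orbits on $X\times X$, then $A\wr_X\Gamma$ is finitely presented.
\end{thm}

\begin{thm}[Rips \cite{Ri}]\label{thm:rips}
Every finitely presented group is the quotient of a hyperbolic group by a normal subgroup which is finitely generated as a group.
\end{thm}

Hyperbolic groups are finitely presented and have solvable word problem. They are non-amenable unless they are virtually cyclic. See \cite{BH} for background.

\subsection{Machines}

Let $\varphi_0,\varphi_1,\dots$ be a standard enumeration of the partial computable functions. By Kleene's recursion theorem \cite{Ro}, for every partial computable function $\psi(e,k)$ there is an $e$ with $\varphi_e=\psi(e,\cdot)$.

A \emph{counter machine} has finitely many states and finitely many registers $R_i$, which hold non-negative integers. In one step it changes state and adds $-1$, $0$ or $1$ to each register. What it does depends on its state and on which registers are zero. Such machines compute all partial computable functions \cite{Mi}.

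\section{Computability of entropy and speed}\label{sec:comp}

We begin with the necessary conditions. For entropy the next statement is \cite[Lemma 3.4]{BO}.

\begin{prop}\label{prop:necessary}
If $G$ is finitely presented, then $h(G,S)$ and $\ell(G,S)$ are right r.e., and $\ell(G,S)<1$.
\end{prop}

\begin{proof}
Enumerate the pairs of words in $S$ which are equal in $G$. Among the first $k$ pairs keep those whose words have length at most $n$, and form the equivalence relation they generate. Let $H_{n,k}$ be the entropy of the class of a uniformly random word of length $n$, and let $L_{n,k}$ be the expected length of a shortest word in that class. These numbers are computable from $n$ and $k$. They are upper bounds for $H(Z_n)$ and $\EE|Z_n|$, with equality for large $k$. So $h=\inf_{n,k}H_{n,k}/n$ and $\ell=\inf_{n,k}L_{n,k}/n$ are right r.e. Finally $\PP(Z_2=1)>0$, whence $\ell\le\EE|Z_2|/2<1$.
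\end{proof}

In a hyperbolic group the right side of \eqref{eq:gap} can be bounded explicitly. The reason is the well known fact that the walk stays close to geodesics; see \cite{MS} for much stronger results. We include a proof of the form we need.

\begin{prop}\label{prop:hyp}
Let $g_n$ be the random walk given by an admissible measure $\nu$ on a non-amenable hyperbolic group. There is an integer $C_1$ such that
\[
H(g_m\mid g_N)\le C_1+\log(2m+1)\qquad(1\le m\le N).
\]
\end{prop}

\begin{proof}
The letters $C,C'$ denote constants which depend only on $\nu$ and may change from line to line. Suppose that geodesic triangles in the Cayley graph are $\delta$-slim.

First, every point $y$ of a geodesic from $1$ to $g_t$ satisfies $d(y,g_s)\le C\log(s+2)$ for some $s\le t$. Indeed, cut the path $g_0,\dots,g_t$ at times $1,2,4,\dots$ into pieces numbered $0,1,2,\dots$. Apply slimness successively to the triangles formed by the two ends of a piece and $g_t$. This shows that for some $i$ the point $y$ is within $(i+1)\delta$ of a geodesic joining the ends of piece $i$. That geodesic lies within $\delta i+1$ of the piece itself \cite[Proposition III.H.1.6]{BH}, and the claim follows.

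Next we bound the expected Gromov product $(\gamma\mid g_t)$, based at $1$, uniformly in the group element $\gamma$ and in $t$. Let $y_r$ be the vertex at distance $r$ from $1$ on a fixed geodesic from $1$ to $\gamma$. If $(\gamma\mid g_t)\ge r$, then $y_r$ is within $C$ of a geodesic from $1$ to $g_t$. Hence $d(y_r,g_s)\le C\log(s+2)$ for some $s$, and necessarily $r\le s+C\log(s+2)$. By Kesten's theorem \cite{Ke} there is $\lambda<1$ such that $g_s$ takes any given value with probability at most $\lambda^s$. A ball of radius $C\log(s+2)$ has at most $(s+2)^{C'}$ elements. Summing over $r$ and $s$ gives
\[
\EE(\gamma\mid g_t)\le1+\sum_{s\ge0}\bigl(s+C\log(s+2)\bigr)(s+2)^{C'}\lambda^s<\infty .
\]

Now choose a geodesic from $1$ to $g_N$ as a function of $g_N$, and let $v$ be its first vertex at minimal distance from $g_m$. Then $d(v,g_m)\le(g_m^{-1}\mid g_m^{-1}g_N)+C$. The two entries of this Gromov product are independent, so $v^{-1}g_m$ has bounded expected length. It therefore has bounded entropy, because $H(\xi)\le C(1+\EE|\xi|)$ for every random element $\xi$. Since $|v|\le2m$, there are at most $2m+1$ possibilities for $v$ once $g_N$ is known.
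\end{proof}

\section{Outline of the construction}\label{sec:outline}

We first show that it suffices to work with admissible measures, and to realize a rational multiple of the target which is at least as large as the target.

\begin{lem}\label{lem:weights}
Let $\mu$ be an admissible measure on a finitely presented group $G$ with solvable word problem, and let $\vartheta\in(0,1]$ be rational. There is a finitely presented group $G'$ with solvable word problem and a finite symmetric generating set $S'\not\ni1$ such that
\[
h(G',S')=\vartheta h(\mu),\qquad \ell(G',S')=\vartheta\ell(\mu).
\]
\end{lem}

\begin{proof}
Let $\mu'=\vartheta\mu+(1-\vartheta)\delta_1$. The $\mu'$-walk at time $n$ is the $\mu$-walk at an independent binomial time, and that time has entropy at most $\log(n+1)$. So $h(\mu')=\vartheta h(\mu)$ and $\ell(\mu')=\vartheta\ell(\mu)$.

In a sufficiently large finite elementary abelian $2$-group $V$, choose sets $V_s=V_{s^{-1}}\subseteq V\setminus\{1\}$ whose sizes are proportional to $\mu'(s)$. Let $S'=\{(s,v):s\in\supp\mu',\ v\in V_s\}$ and $G'=\langle S'\rangle$. Then $G'$ has finite index in $G\times V$, so it is finitely presented and has solvable word problem. The projection $G'\to G$ has finite kernel and takes the uniform measure on $S'$ to $\mu'$. It changes entropies and word lengths by bounded amounts.
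\end{proof}

The construction has four steps.

\begin{description}
\item[Step 1: Constructing the graphs (section \ref{sec:graphs})]
To each program $e$ we attach a colored graph $Y_e$, which is a tower of cycles. The cycle at height $t$ displays the configuration of a fixed machine at time $t$. The length of the cycle doubles at each step in which the machine works, and stays the same when it waits. By waiting, the machine adds to the resistance between the bottom of the tower and infinity.

\item[Step 2: From local rules to relations (section \ref{sec:group})]
We turn the local rules obeyed by these graphs into relations of a group. This gives a single hyperbolic group $\Gamma$ which acts on every $X_e=Y_e\times\{1,2,3\}$, doubly transitively and with finitely generated stabilizers.

\item[Step 3: Choosing the program (section \ref{sec:program})]
With the recursion theorem we find a program which waits exactly as often as is needed to bring an invariant down to a given right r.e.\ number.

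\item[Step 4: Adding lamps (section \ref{sec:lamps})]
The groups $A\wr_{X_e}\Gamma$ are finitely presented. A lamp is overwritten whenever the walk on $X_e$ returns to its starting point, so added resistance lowers the rate at which lamps accumulate. We show that Step 3 applies to the resulting speed and entropy.
\end{description}

\section{Step 1: Constructing the graphs}\label{sec:graphs}

\subsection{The machine}

We fix a counter machine whose states are divided into \emph{working} and \emph{waiting} states. A step is called working or waiting according to the state in which it begins. Three of the registers are named $\mathsf D$, $\mathsf E$ and $\mathsf K$. Every working step increments $\mathsf D$.

The machine starts with empty registers in a working state called \emph{load}. It may stay there for any number $e\ge0$ of steps, incrementing $\mathsf E$ each time. It then sets $\mathsf K=1$ and leaves this state for good. In all other states it is deterministic. We call the resulting computation \emph{run} $e$.

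After loading, the run goes through \emph{stages} $k=1,2,\dots$, where $k$ is the content of $\mathsf K$. In stage $k$ the machine uses working states and scratch registers to compute $\varphi_e(k)$ and $j=\lfloor\log k\rfloor+1$. If $\varphi_e(k)$ is undefined, this goes on forever. If $\varphi_e(k)=1$, the machine next performs a \emph{wait}. It then increments $\mathsf K$ by a working step, and the next stage begins.

A wait uses only waiting states, and waiting states occur nowhere else. Let $d$ be the content of $\mathsf D$ when the wait begins. The machine computes $d-j$ in a spare register, puts $1$ in another, and doubles the latter $d-j$ times. It then restores every register to the value it had when the wait began. Doubling a number takes time proportional to the number. So the wait lasts between $2^{d-j}$ and $C(2^{d-j}+d)$ steps, for a constant $C$, and during it no register exceeds $\max(d,2^{d-j})$.

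To justify this description, let $d(t)$ be the number of working steps before time $t$. Waits have no net effect on the registers, so except in the course of a wait each register is at most $d(t)$. In particular $1\le j\le k\le d$ when a wait begins.

Write $q_t$ and $R_i(t)$ for the state and registers at time $t$, and put $w_t=2^{d(t)}$. The bounds just given show that
\begin{equation}\label{eq:fits}
R_i(t)<w_t\qquad\text{for all }i\text{ and }t.
\end{equation}
If the run reaches stage $k$, let $t_k$ be the time at which that stage begins. Then $t_k\ge d(t_k)\ge k$. Let $W_e$ be the set of stages which contain a wait, and define
\[
f(t)=\sum_{s\ge t}\frac1{w_{s+1}},\qquad \rho_e=f(0)\in[1,\infty].
\]
The dependence of $q_t,w_t,t_k$ and $f$ on $e$ is suppressed.

\begin{lem}\label{lem:resistance}
There is an integer $C_0$ such that for every $e$:
\begin{enumerate}
\item if $W_e$ is empty, then $\rho_e=1$;
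\item if $W_e$ contains all large integers, then $\rho_e=\infty$;
\item if $k$ is the largest element of $W_e$, then $f(t_k)\le C_0/k$.
\end{enumerate}
\end{lem}

\begin{proof}
There are infinitely many working steps, and those from time $t$ on contribute exactly $2^{-d(t)}$ to $f(t)$. A wait in stage $k$ contributes between $2^{-j}$ and $C(2^{-j}+d2^{-d})$. Since $k<2^j\le2k$ and $d2^{-d}\le2/d\le2/k$, this contribution lies between $1/(2k)$ and $3C/k$. The three statements follow.
\end{proof}

\subsection{Moves and colors}

Let $Y_e=\{(t,x):t\ge0,\ 0\le x<w_t\}$. We call $t$ the \emph{height} of $(t,x)$, and the points of height $t$ form \emph{layer} $t$. The \emph{children} of $(t,x)$ are $(t+1,x)$ and, if $q_t$ is working, also $(t+1,x+w_t)$. We call these its $0$-child and its $1$-child. Every point $y\ne(0,0)$ is the child of exactly one point $\bar y$.

There are five permutations of $Y_e$, called \emph{moves}. The move $a$ sends $(t,x)$ to $(t,x+1\bmod w_t)$. For $i,\eta\in\{0,1\}$, the \emph{vertical} move $b_{i\eta}$ exchanges each point of height congruent to $i$ modulo $2$ with its $\eta$-child, if it has one, and fixes all remaining points. The vertical moves are involutions.

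The \emph{color} $c(t,x)$ consists of the following data:
\begin{enumerate}
\item[(i)] the state $q_t$, the increments $\Delta_i(t)=R_i(t)-R_i(t-1)$, the parity of $t$, and whether $t=0$;
\item[(ii)] whether $x=0$, whether $x=w_t-1$, and whether $(t,x)$ is a $1$-child;
\item[(iii)] for each register, whether $x<R_i(t)$.
\end{enumerate}
We take $\Delta_i(0)=0$. The colors range over a finite set which does not depend on $e$. The moves and colors are computable uniformly in $e$, since layer $t$ is found by simulating $t$ steps of the run. This is so whether or not $\varphi_e$ is total.

\subsection{Local rules}

A \emph{rule} is an implication about a variable point $y$. It has between one and four premises of the form $c(yu_l)=\kappa_l$. Its conclusion has the form $yu=y$ or the form $c(y)=\kappa$. Here $\kappa,\kappa_l$ are colors, and $u,u_l$ are words of length at most four in the moves and their inverses. There are finitely many rules. A rule is \emph{valid} if it holds at every point of every $Y_e$.

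\begin{lem}\label{lem:rules}
Let $y=(t,x)\in Y_e$ with $t\ge e+2$, and let $b$ be the vertical move with $y=\bar yb$. Each of the following facts is the conclusion of a valid rule whose premises are the colors of the points indicated.
\begin{enumerate}
\item The identity $\bar y\,bab'a^{-1}=\bar y$, where $b'$ is the vertical move taking $\bar ya$ to its child $ya$. The premise is the color of $\bar y$.
\item The color of $y$. The premises are the colors of $yb$, $yba$, $yba^{-1}$ and, if $x\ne0$, of $ya^{-1}$.
\item The identity $yb''=y$, for any vertical move $b''$ which fixes $y$. The premise is the color of $y$.
\end{enumerate}
\end{lem}

\begin{proof}
The color of a point determines, for each vertical move, whether the move takes it up, takes it down, or fixes it. This proves (3).

In (1) we have $b'=b$, unless $\bar y$ is the last point of its layer and $q_{t-1}$ is working. In that case $b'$ is the move leading to the other child. The color of $\bar y$ tells us which case holds.

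For (2), write $b=b_{i\eta}$. Any point $y'$, in any of the graphs, with $c(y'b)=c(\bar y)$ is the $\eta$-child of $y'b$. So it is enough to explain how the color of an $\eta$-child is read from the premises.

We have $x=0$ exactly when $\eta=0$ and $\bar y$ is first in its layer. We have $x=w_t-1$ exactly when $\bar y$ is last in its layer and either $\eta=1$ or $q_{t-1}$ is waiting. This gives (ii).

If $x\ne0$, the data (i) are copied from $ya^{-1}$. If $x=0$, the color of $\bar y=(t-1,0)$ shows the state $q_{t-1}$ and which registers are zero at time $t-1$. As $t\ge e+2$, this state is not \emph{load}, so (i) is determined.

If $\eta=1$, all the inequalities in (iii) are false, by \eqref{eq:fits}. If $\eta=0$, then $x<R_i(t)$ is equivalent to $x-\Delta_i(t)<R_i(t-1)$. This is true if $x-\Delta_i(t)=-1$ and false if $x-\Delta_i(t)=w_{t-1}$. In the remaining cases it is recorded in the color of $\bar y$, $\bar ya$ or $\bar ya^{-1}$.
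\end{proof}

\section{Step 2: From local rules to relations}\label{sec:group}

A rule applies only where its premises hold, whereas a relation in a group holds at every point. We bridge this difference with two extra copies of the graph.

\subsection{The group $Q$}

Let $X_e=Y_e\times\{1,2,3\}$, with base point $o=((0,0),1)$. We call $Y_e\times\{i\}$ \emph{sheet} $i$, and $\{y\}\times\{1,2,3\}$ the \emph{fiber} over $y$. The height of $(y,i)$ is that of $y$.

The group $Q$ has the following generators, each of which acts on every $X_e$:
\begin{itemize}
\item the elements of $\Sym(3)$, which permute the sheets;
\item the five moves, which act on sheet $1$ and fix the other sheets pointwise;
\item for each color $\kappa$ an element $z_\kappa$, which exchanges $(y,1)$ and $(y,2)$ whenever $c(y)=\kappa$, and fixes all other points.
\end{itemize}
There are three finite families of relations. The first is:
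\begin{enumerate}
\item[(R1)] The multiplication table of $\Sym(3)$ holds. The vertical moves have square $1$. Each move commutes with $(23)$, and each $z_\kappa$ commutes with $(12)$.
\end{enumerate}
For a word $u$ in the moves put $u^{(i)}=\sigma^{-1}u\sigma$, where $\sigma\in\Sym(3)$ takes $1$ to $i$. By (R1) the choice of $\sigma$ is immaterial. This element acts as $u$ on sheet $i$ and trivially on the other sheets. Put also $z'_\kappa=(13)z_\kappa(13)$.
\begin{enumerate}
\item[(R2)] Each move commutes with $m^{(2)}$ and $m^{(3)}$ for every move $m$, and with every $z'_\kappa$.
\end{enumerate}

Now consider a rule with premises $c(yu_l)=\kappa_l$ for $1\le l\le r$. As in Barrington's work \cite{Ba}, we express their conjunction by commutators. Write $\hat u=u^{(1)}u^{(2)}u^{(3)}$, and set
\[
\zeta_l=\hat u_lz_{\kappa_l}\hat u_l^{-1},\qquad
\tau_0=(123),\qquad \tau_l=[\tau_{l-1},\zeta_l],\qquad \tau=\tau_r .
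\]
On the fiber over $y$, the element $\zeta_l$ acts as $(12)$ if premise $l$ holds at $y$, and trivially otherwise. The commutator of a $3$-cycle and a transposition in $\Sym(3)$ is a $3$-cycle. So $\tau$ acts as a $3$-cycle on the fibers where all the premises hold, and trivially on the others.

To a conclusion we attach \emph{test words}. The conclusion $yu=y$ has the single test word $u$. The test words of $c(y)=\kappa$ are $z_\kappa\cdot(12)$ and the $z_{\kappa'}$ with $\kappa'\ne\kappa$. If the conclusion is true at $y$, then its test words fix the fiber over $y$ pointwise.
\begin{enumerate}
\item[(R3)] For each valid rule, $\tau$ commutes with the test words of the conclusion.
\end{enumerate}

The relations (R1) clearly hold in $X_e$. Those in (R2) and (R3) say that certain permutations with disjoint supports commute. Hence the finitely presented group $Q$ acts on every $X_e$.

\begin{prop}\label{prop:action}
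For every $e$ the action of $Q$ on $X_e$ is doubly transitive, and the stabilizer of $o$ is finitely generated. The image of $Q$ contains all finitely supported permutations of $X_e$.
\end{prop}

\begin{proof}
The point $(0,0)$ is the only one of its color, so one of the $z_\kappa$ is the transposition of $((0,0),1)$ and $((0,0),2)$. The moves are transitive on $Y_e$. Conjugating by them and then by $\Sym(3)$, we obtain the transposition of $(y,i)$ and $((0,0),j)$ for all $y$ and all $i\ne j$. These pairs form a connected graph on $X_e$, so the transpositions generate all finitely supported permutations. In particular the action is doubly transitive.

We turn to the stabilizer. Let $B\le Q$ be generated by $(23)$, the $z'_\kappa$, and the elements $m^{(2)},m^{(3)}$ for all moves $m$. This group commutes with the moves and fixes sheet $1$ pointwise. For each $y$ of height at most $e+1$, choose a word $v_y$ in the moves with $(0,0)v_y=y$, taking $v_{(0,0)}$ empty. Let $\Lambda\le Q$ be generated by $B$ and the following finitely many elements, in which $y$ has height at most $e+1$:
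\begin{itemize}
\item $v_y\,m\,v_{ym}^{-1}$, where $m$ is a move and $ym$ has height at most $e+1$;
\item $v_y\,g\,v_y^{-1}$, where $g$ is a test word for the color of $y$.
\end{itemize}
Then $\Lambda$ fixes $o$. Let $\Omega=\Lambda\backslash Q$, and let $\pi:\Omega\to X_e$ be the equivariant map taking $\Lambda$ to $o$. We must show that $\pi$ is injective.

\emph{Fibers in $\Omega$.} Let $\Omega_1$ be the set of points of $\Omega$ which are fixed by $B$ and project to sheet $1$. It contains the coset $\Lambda$ and is invariant under the moves. For $\omega\in\Omega_1$ put $\omega_i=\omega\sigma$, where $\sigma$ takes $1$ to $i$. Since $B$ fixes $\omega$, this is well defined, and
\begin{equation}\label{eq:fiber}
\omega_i\sigma=\omega_{i\sigma},\qquad
\omega_iu^{(i)}=(\omega u)_i,\qquad
\omega_iu^{(j)}=\omega_i\ \ (j\ne i),\qquad
\omega_3z_\kappa=\omega_3
\end{equation}
for all $\sigma\in\Sym(3)$, all words $u$ in the moves, and all $\kappa$. In particular $\omega_i\hat u=(\omega u)_i$.

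Suppose $\pi(\omega)=(y,1)$. Call $\omega$ \emph{correct} if it is fixed by the test words for the color of $y$. Because $z_\kappa$ commutes with $(12)$, each $z_\kappa$ then permutes $\omega_1,\omega_2,\omega_3$ in the same way as it permutes the fiber over $y$.

\emph{Valid rules can be applied in $\Omega$.} Suppose that the premises $c(yu_l)=\kappa_l$ of a valid rule hold at $y$, and that all the points $\omega u_l$ are correct. Then each $\zeta_l$ acts on $\{\omega_1,\omega_2,\omega_3\}$ as $(12)$, so $\tau$ permutes these three points cyclically. Let $g$ be a test word of the conclusion. By \eqref{eq:fiber} it fixes $\omega_3$, and by (R3) its fixed set is $\tau$-invariant. Hence $g$ fixes $\omega_1=\omega$. So if the conclusion is $yu=y$, then $\omega u=\omega$. If the conclusion is the color of $y$, then $\omega$ is correct.

\emph{Lifting the graph.} We construct, layer by layer, a map $\iota:Y_e\to\Omega_1$ such that
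\begin{equation}\label{eq:lift}
\pi(\iota(y))=(y,1),\qquad \iota(y)\text{ is correct},\qquad \iota(ym)=\iota(y)m
\end{equation}
for all moves $m$, whenever the terms are defined. On the layers up to $e+1$ take $\iota(y)=\Lambda v_y$. The generators of $\Lambda$ were chosen to make \eqref{eq:lift} true there.

Let $t\ge e+2$, and suppose that $\iota$ is defined below layer $t$. For $y=\bar yb$ in layer $t$ put $\iota(y)=\iota(\bar y)b$. Since $b^2=1$, we also have $\iota(y)b=\iota(\bar y)$. Applying the rule of lemma \ref{lem:rules}(1) at $\iota(\bar y)$ gives
\[
\iota(y)a=\iota(\bar y)ba=\iota(\bar y)ab'=\iota(\bar ya)b'=\iota(ya).
\]
Next, the rule of lemma \ref{lem:rules}(2) shows that $\iota(t,x)$ is correct, successively for $x=0,1,\dots,w_t-1$. Finally, the rule of lemma \ref{lem:rules}(3) shows that each vertical move which fixes $y$ also fixes $\iota(y)$. This completes the inductive step.

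By \eqref{eq:fiber} and \eqref{eq:lift}, the map $(y,i)\mapsto\iota(y)_i$ from $X_e$ to $\Omega$ commutes with all generators of $Q$. It is onto because $\Omega$ is transitive, and $\pi$ is a left inverse of it. So $\pi$ is a bijection, and $\Lambda$ is the stabilizer of $o$.
\end{proof}

\subsection{The group $\Gamma$ and its walk on $X_e$}

By theorem \ref{thm:rips}, fix a hyperbolic group $\Gamma$ which maps onto $Q$ with finitely generated kernel. It acts on every $X_e$, doubly transitively and with finitely generated stabilizers. By the last statement of proposition \ref{prop:action} it is not virtually cyclic, so it is non-amenable. The actions are computable uniformly in $e$. Theorem \ref{thm:cornulier} now gives the following.

\begin{cor}\label{cor:fp}
For every finite abelian group $A$, the groups $A\wr_{X_e}\Gamma$ are finitely presented, and their word problems are solvable uniformly in $e$.
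\end{cor}

Make a list $\gamma_1,\dots,\gamma_M$ consisting of one lift of each generator of $Q$, together with generators of the kernel. Put
\[
\nu=\frac1{2M}\sum_{i=1}^M\bigl(\delta_{\gamma_i}+\delta_{\gamma_i^{-1}}\bigr),\qquad \beta=\frac1M .
\]
From now on $g_n$ is the $\nu$-walk on $\Gamma$, and $C_1$ is the constant of proposition \ref{prop:hyp}. None of these objects depends on $e$. For $x\in X_e$ the sequence $xg_n$ is a Markov chain on $X_e$. In one step it applies each vertical move, and each transposition in $\Sym(3)$, with probability $\beta$. Let
\[
p_e=\PP(og_n\ne o\text{ for all }n\ge1).
\]

\begin{lem}\label{lem:escape}
Started at height $t\ge1$, the chain visits $o$ with probability $f(t)/\rho_e$, where this ratio means $1$ if $\rho_e=\infty$. Moreover $p_e=\beta/\rho_e$.
\end{lem}

\begin{proof}
The height changes only when a vertical move is applied on sheet $1$. At any point of that sheet of height $t\ge1$, one vertical move leads down and $w_{t+1}/w_t$ lead up. So the successive heights, with repetitions removed, form the birth and death chain in which the edge between $s$ and $s+1$ has resistance $1/w_{s+1}$. From $t$ this chain reaches $0$ with probability $f(t)/\rho_e$. The three points of height $0$ can be entered or left only through $o$. From $o$ the first step goes up with probability $2\beta$, and otherwise a return is certain. Hence $p_e=2\beta(1-f(1)/\rho_e)=\beta/\rho_e$.
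\end{proof}

\section{Step 3: Choosing the program}\label{sec:program}

The program will wait in stage $k$ when an upper estimate for an invariant of its own graph exceeds an upper estimate for the target by a safe margin.

\begin{prop}\label{prop:tuning}
Let $\alpha$ be right r.e., and let a real number $I(e)$ be given for every $e$. Let $I(e,k)$ be a partial computable function with rational values, defined whenever run $e$ reaches stage $k$. Let $\varepsilon_k\to0$ be a computable sequence of positive rationals. Assume that for every $e$:
\begin{enumerate}
\item if run $e$ reaches all stages, then $I(e,k)\to I(e)$;
\item if $W_e$ contains all large integers, then $I(e)<\alpha$;
\item if $W_e$ is empty, then $I(e)>\alpha$;
\item if $k$ is the largest element of $W_e$, then $I(e)\ge I(e,k)-\varepsilon_k$.
\end{enumerate}
Then $I(e)=\alpha$ for some $e$.
\end{prop}

\begin{proof}
Let $\alpha_k$ be a computable non-increasing sequence of rationals with limit $\alpha$. Where $I(e,k)$ is defined, put
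\[
\psi(e,k)=\begin{cases}1&\text{if }I(e,k)\ge\alpha_k+\varepsilon_k,\\0&\text{otherwise.}\end{cases}
\]
By the recursion theorem choose $e$ with $\varphi_e=\psi(e,\cdot)$. If run $e$ reaches stage $k$, then $\varphi_e(k)$ is defined, so the run reaches stage $k+1$. Thus it reaches all stages, and $I(e,k)\to I(e)$.

If $I(e)>\alpha$, then $\psi(e,k)=1$ for all large $k$, contrary to (2). If $I(e)<\alpha$, then $\psi(e,k)=0$ for all large $k$, so $W_e$ is finite. By (3) it is not empty. For its largest element $k$, condition (4) gives
\[
I(e)\ge I(e,k)-\varepsilon_k\ge\alpha_k\ge\alpha,
\]
which is again a contradiction.
\end{proof}

\begin{cor}\label{cor:rho}
For every right r.e.\ number $\alpha\in(0,1)$ there is an $e$ with $1/\rho_e=\alpha$, and hence with $p_e=\beta\alpha$.
\end{cor}

\begin{proof}
Take $I(e)=1/\rho_e$ and $I(e,k)=\bigl(\sum_{s<t_k}1/w_{s+1}\bigr)^{-1}$. The latter is computed by simulating run $e$ until stage $k$ begins. Condition (1) is clear, and (2) and (3) follow from lemma \ref{lem:resistance}. The finite sum is at least $1/2$, and $\rho_e\ge1$. So if $k$ is the largest element of $W_e$, then $I(e,k)-I(e)\le2f(t_k)\le2C_0/k$, which is (4).
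\end{proof}

\section{Step 4: Adding lamps and calculating speed and entropy}\label{sec:lamps}

In $A\wr_{X_e}\Gamma$, multiplying $\Phi\gamma$ on the right by an element of $A_o$ changes $\Phi$ only at the site $o\gamma^{-1}$. Two positions $\gamma,\gamma'$ give access to the same site exactly when $o\gamma^{-1}\gamma'=o$.

\subsection{Speed}

Word length in a wreath product involves a traveling salesman problem. We make its cost disappear by letting the travel take place in parallel with a faster walk in a free group.

Fix $L\ge3$, let $F$ be free of rank $L$, and let $A=\ZZ/2\ZZ$. On $G=(A\wr_{X_e}\Gamma)\times F$ define $\mu$ by taking one of three kinds of step:
\begin{itemize}
\item with probability $1/L$, a uniformly random element of $A_o$;
\item with probability $1/L$, a pair $(\gamma,v)$;
\item with probability $1-2/L$, a pair $(1,v)$.
\end{itemize}
Here $\gamma$ has law $\nu$, and $v$ is independent of it and uniform among the free generators of $F$ and their inverses. The measure $\mu$ is admissible.

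\begin{prop}\label{prop:speed}
We have
\[
\ell(\mu)=\Bigl(1-\frac1L\Bigr)^2+\frac1{2L}\cdot\frac{p_e}{1+p_e}.
\]
\end{prop}

\begin{proof}
Let $\Phi_n$ and $v_n$ be the lamp configuration and the $F$-coordinate of $Z_n$. An element of $\supp\mu$ changes $|\supp\Phi|+|v|$ by at most one, so
\begin{equation}\label{eq:length}
|Z_n|\ge|\supp\Phi_n|+|v_n|.
\end{equation}
Let $J_n$ be the number of steps of the second kind up to time $n$. If $J_n\le|v_n|$, then equality holds in \eqref{eq:length}. To see this, pair the $J_n$ increments in $\Gamma$ with the first $J_n$ letters of the reduced word $v_n$, and pair the identity with the remaining letters. Every site of $\supp\Phi_n$ is accessible at some point along the resulting word. Inserting the generator of $A_o$ once for each such site gives a word for $Z_n$.

Almost surely $J_n/n\to1/L$ and $|v_n|/n\to(1-1/L)^2>1/L$. Hence equality holds with probability tending to $1$, and it remains to find $\lim\EE|\supp\Phi_n|/n$.

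Given the kinds of the steps and the path in $\Gamma$, the lamp at each site touched by a step of the first kind is uniform in $A$. We count these sites by the last step which touches them. The limit is then $P/(2L)$, where $P$ is the probability that, starting from $o$, no step of the first kind is ever taken while the induced chain on $X_e$ is at $o$. Conditioning on the first step and on the first return to $o$ gives
\[
P=\frac1L\bigl(p_e+(1-p_e)P\bigr)+\Bigl(1-\frac2L\Bigr)P .
\]
Therefore $P=p_e/(1+p_e)$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:speed}]
Necessity is proposition \ref{prop:necessary}, and $\ZZ$ has speed $0$. Let $\ell\in(0,1)$ be right r.e. Choose $L\ge3$ with $(1-1/L)^2>\ell$. The function
\[
\alpha\longmapsto\Bigl(1-\frac1L\Bigr)^2+\frac1{2L}\cdot\frac{\beta\alpha}{1+\beta\alpha}
\]
is an increasing fractional linear map with rational coefficients. It takes $(0,1)$ onto an open interval lying above $\ell$. Choose a rational $\vartheta\in(0,1)$ such that $\ell/\vartheta$ is in this interval. The preimage $\alpha$ of $\ell/\vartheta$ is right r.e. By corollary \ref{cor:rho} and proposition \ref{prop:speed}, there is an $e$ for which $\ell(\mu)=\ell/\vartheta$. Corollary \ref{cor:fp} and lemma \ref{lem:weights} finish the proof.
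\end{proof}

\subsection{Entropy}

For entropy we have no closed formula, so we verify the hypotheses of proposition \ref{prop:tuning} directly.

Let $A$ be a finite cyclic group. On $A\wr_{X_e}\Gamma$ let $\mu_e$ be the law of $\lambda\gamma\lambda'$, where $\gamma$ has law $\nu$, the elements $\lambda,\lambda'$ are uniform in $A_o$, and the three are independent. This measure is admissible. Write the walk as $Z_n=\Phi_ng_n$.

\begin{lem}\label{lem:rough}
We have $p_e\log|A|\le h(\mu_e)\le H(\nu)+p_e\log|A|$.
\end{lem}

\begin{proof}
Given $g_1,\dots,g_n$, the configuration $\Phi_n$ is uniform among those supported in $O_n=\{og_s^{-1}:0\le s\le n\}$. Hence
\[
\EE|O_n|\log|A|\le H(Z_n)\le nH(\nu)+\EE|O_n|\log|A|.
\]
Counting each site at its last occurrence, we get
\[
\EE|O_n|=\sum_{s=0}^n\PP(og_t\ne o\text{ for }1\le t\le n-s).
\]
So $\EE|O_n|/n\to p_e$.
\end{proof}

The next lemma bounds the error in the approximation of $h(\mu_e)$ by $H(Z_n)/n$ in terms of late visits to $o$. Put $C_2=6(2+\log|A|)$.

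\begin{lem}\label{lem:blocks}
Let $m,T,n$ be positive integers, with $n$ a multiple of $m$. Suppose that
\[
\PP(xg_t=o\text{ for some }t\ge T)\le P
\]
for every $x\in X_e$ of height at most $m$. Then
\[
\frac{H(Z_n)}n-h(\mu_e)\le\frac{C_1+\log(2m+1)}m+C_22^m\Bigl(\sqrt P+\frac Tn\Bigr).
\]
\end{lem}

\begin{proof}
By \eqref{eq:gap} it suffices to bound $H(Z_n\mid Z_N)$ for $N\ge n$. Write $n=mJ$ and $U=(g_m,g_{2m},\dots,g_{Jm})$. The chain rule and proposition \ref{prop:hyp} give
\[
H(U\mid Z_N)\le\sum_{j=1}^JH\bigl(g_{(j-1)m}^{-1}g_{jm}\bigm|g_{(j-1)m}^{-1}g_N\bigr)\le J\bigl(C_1+\log(2m+1)\bigr).
\]

Let $D$ be the set of points of $X_e$ of height at most $m$, so that $|D|\le6\cdot2^m$. One step changes the height by at most one. Thus $og_s^{-1}g_{jm}\in D$ when $(j-1)m\le s\le jm$. It follows that $\Phi_n$ is supported on the sites $xg_{jm}^{-1}$ with $x\in D$ and $1\le j\le J$. These sites are determined by $U$. Consequently $Z_n$ is a function of $Z_N$, $U$ and the variables
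\[
\xi_{j,x}=(\Phi_N-\Phi_n)(xg_{jm}^{-1})\in A .
\]

The configuration $\Phi_N-\Phi_n$ is supported in $\{og_s^{-1}:s\ge n\}$. So $\xi_{j,x}\ne0$ implies that $xg_{jm}^{-1}g_s=o$ for some $s\ge n$. If $n-jm\ge T$, this has probability at most $P$. The indicator of an event of probability $p$ has entropy at most $2\sqrt p$, so in that case
\[
H(\xi_{j,x})\le(2+\log|A|)\sqrt P .
\]
There are at most $T$ other values of $j$, and for them $H(\xi_{j,x})\le\log|A|$. Altogether
\[
H(Z_n\mid Z_N)\le J\bigl(C_1+\log(2m+1)\bigr)+C_22^m\bigl(J\sqrt P+T\bigr).
\]
Now divide by $n$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:entropy}]
Necessity is proposition \ref{prop:necessary}, and $\ZZ$ has entropy $0$. Let $h>0$ be right r.e. Choose an integer multiple $\alpha$ of $h$ with $\alpha>H(\nu)$, and then choose $A$ with $\beta\log|A|>\alpha$. By corollary \ref{cor:fp} and lemma \ref{lem:weights}, it suffices to find $e$ with $h(\mu_e)=\alpha$.

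We apply proposition \ref{prop:tuning} to $I(e)=h(\mu_e)$. By lemmas \ref{lem:resistance} and \ref{lem:escape}, we have $p_e=0$ if $W_e$ contains all large integers, and $p_e=\beta$ if $W_e$ is empty. So lemma \ref{lem:rough} gives conditions (2) and (3).

To define $I(e,k)$, simulate run $e$ until stage $k$ begins. This yields $t_k$. Put
\[
m=\Bigl\lceil\tfrac14\log(k+1)\Bigr\rceil,\qquad
T=(t_k+1)\,k\,\beta^{-(t_k+1)},\qquad n=kmT .
\]
By corollary \ref{cor:fp} the law of $Z_n$ can be computed from $e$ and $n$. This calls for only a bounded number of steps of run $e$, so it terminates regardless of whether $\varphi_e(k)$ is defined. Hence we can compute a rational number $I(e,k)$ within $1/k$ of $H(Z_n)/n$. Since $n\ge k$, condition (1) holds.

It remains to check (4). Let $k$ be the largest element of $W_e$, and start the chain on $X_e$ at height at most $m$. Note that $m\le k\le t_k$. From any point below height $t_k$, the chain reaches that height within $t_k+1$ steps with probability at least $\beta^{t_k+1}$, since it can pass to sheet $1$ and then climb. So the probability that it has not reached height $t_k$ by time $T$ is at most $\exp(-k)\le1/k$. After reaching that height it visits $o$ with probability $f(t_k)/\rho_e\le C_0/k$, by lemmas \ref{lem:escape} and \ref{lem:resistance}. Thus lemma \ref{lem:blocks} applies with $P=(C_0+1)/k$, and
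\[
I(e,k)-I(e)\le\frac1k+\frac{C_1+\log(2m+1)}m+C_22^m\biggl(\sqrt{\frac{C_0+1}k}+\frac1k\biggr).
\]
The right side is a computable function of $k$ alone. It tends to $0$, because $m\to\infty$ and $2^m\le2(k+1)^{1/4}$. Rounding it up to a multiple of $1/k$ gives the required $\varepsilon_k$.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

The groups we use for positive values are non-amenable, since they map onto $\Gamma$. We passed from $Q$ to $\Gamma$ because we have no lower estimates for the entropy of $Q$ itself.

\begin{problem}
Which numbers are entropies or speeds of simple random walks on finitely presented amenable groups? Which occur for finitely presented solvable groups?
\end{problem}

The size of our generating sets depends on the number to be realized. Some dependence is unavoidable, since $h(G,S)\le\log|S|$.

\begin{problem}
Describe the entropies and speeds of finitely presented groups when $|S|$ is fixed.
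\end{problem}

Finally, the two theorems were proved with different groups. The two invariants of a single walk are not independent, since they vanish together.

\begin{problem}
Which pairs $\bigl(h(G,S),\ell(G,S)\bigr)$ occur for finitely presented groups?
\end{problem}

\end{document}
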